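\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Smooth models for measure-preserving actions of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MAlg}{\mathrm{MAlg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
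\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

\begin{document}

\maketitle

\begin{abstract}
We determine the noncompact locally compact Polish groups whose free measure-preserving actions with null orbits can all be realized as smooth volume-preserving actions on connected manifolds. They are exactly the amenable Lie groups, countable amenable groups included. The measure may be finite or infinite, and ergodicity is not needed. For each such group $G$, one manifold of dimension $\dim G+2$ carries all these actions; it is $G\times\R^2$ when $G$ is connected. Every free flow with null orbits is even spatially isomorphic to the flow of an entire vector field on $\R^3$, which answers for these flows a question raised by Hoareau and Le Ma\^itre. For a nonamenable Lie group, we show that Poisson actions of large intensity are not factors of any probability measure-preserving $C^1$ action on a manifold, compact or not.
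\end{abstract}

{\small\noindent\textbf{MSC-classification:} \textbf{Primary}: 37A15; 37C40; 22F10. \textbf{Secondary}: 37A40; 37C85; 43A07.}

\tableofcontents

\section{Introduction}

A complete divergence-free vector field on $\R^n$ generates a flow which preserves Lebesgue measure. If we forget the geometry, we are left with a \textbf{measure-preserving flow}: a Borel action of $\R$ on a standard Borel space, preserving a $\sigma$-finite measure. Hoareau and Le Ma\^itre open \cite{HLM} by asking whether one can go back, that is, whether every measure-preserving flow comes from a differential equation. They settle the topological part of this question, and they do so for every locally compact Polish group $G$: each measure-preserving $G$-action is isomorphic to a continuous action on a locally compact Polish space with a Radon measure. The present paper deals with the differentiable part, for the same class of groups.

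Let us fix some terminology. Two measure-preserving $G$-actions are \textbf{spatially isomorphic} if there is an equivariant measure-preserving Borel bijection between invariant conull Borel sets. Manifolds are Hausdorff, second-countable and without boundary, and a \textbf{volume} on a manifold is a measure with a positive $C^\infty$ density. A \textbf{smooth model} for a measure-preserving action is a spatially isomorphic continuous action by $C^\infty$ diffeomorphisms of a connected manifold, endowed with an invariant volume. Lie groups may have countably many components, so countable discrete groups are Lie groups.

We consider essentially free actions \textbf{with null orbits}, meaning that every orbit has measure zero. This last condition only rules out copies of the translation action of $G$ on itself. It is automatic when $G$ is noncompact and the measure is finite. Our main result is the following.

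\begin{thmi}[see Section \ref{sec: nonamenable}]\label{thmi: chara}
Let $G$ be a noncompact locally compact Polish group. The following are equivalent:
\begin{enumerate}[(1)]
\item $G$ is an amenable Lie group;
\item every essentially free $\sigma$-finite measure-preserving $G$-action with null orbits has a smooth model;
\item every essentially free probability measure-preserving $G$-action has a smooth model.
\end{enumerate}
\end{thmi}

The existence part holds in a more precise form, where the manifold does not depend on the action.

\begin{thmi}[see Thm.~\ref{thm: existence}]\label{thmi: existence}
Let $G$ be a noncompact amenable Lie group and let $d\geq2$. There is a connected manifold $M$ of dimension $\dim G+d$, equal to $G\times\R^d$ when $G$ is connected, with the following property. Every essentially free $\sigma$-finite measure-preserving $G$-action with null orbits is spatially isomorphic to a free $C^\infty$ action on $M$, endowed with an invariant volume.
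\end{thmi}

For instance, all the free probability measure-preserving actions of a countably infinite amenable group, Bernoulli shifts included, are realized by area-preserving diffeomorphisms of one connected surface. For flows we can improve the regularity, and we obtain the following answer to the question we started with.

\begin{thmi}[see Section \ref{sec: entire}]\label{thmi: flows}
Let $n\geq 3$, and let $\alpha$ be an essentially free measure-preserving flow on $(X,\lambda)$ with null orbits. Suppose that $\lambda$ is infinite or is a probability measure, and put $\rho(x)=1$ or $\rho(x)=e^{-\pi\abs x^2}$ accordingly. There is a complete vector field $V$ on $\R^n$ which extends holomorphically to $\C^n$, satisfies $\operatorname{div}(\rho V)=0$, and whose flow on $(\R^n,\rho\,dx)$ is spatially isomorphic to $\alpha$.
\end{thmi}

The bound $n\geq3$ is optimal. Freeness cannot be dropped either, since some flows with only periodic orbits have no smooth model in any dimension (see Section \ref{sec: sharp}).

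The problem of finding smooth models goes back to von Neumann, and it has mostly been studied on \emph{compact} manifolds, where there are many obstructions. The entropy of a diffeomorphism is finite \cite{Ku}, and that of a smooth $\Z^2$-action vanishes. Katok and Thouvenot found further obstructions for $\Z^2$-actions of zero entropy \cite{KT}, and Hochman did so in infinite measure \cite{Ho}. A recent preprint \cite{OAI} constructs a single ergodic transformation of zero entropy with no smooth model on a compact manifold. Theorem \ref{thmi: existence} shows that, for free actions, all these obstructions are due to compactness. For $\R^k$-actions they disappear as soon as one allows a single point of non-differentiability on a sphere (Corollary \ref{cor: euclid}). For nonamenable groups, on the other hand, there is an obstruction which does not need compactness, nor any regularity of the measure.

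\begin{thmi}[see Thm.~\ref{thm: poisson}]\label{thmi: poisson}
Let $G$ be a nonamenable Lie group. For $t$ large enough, the action of $G$ on its Poisson point process of intensity $t$ is not a factor of any $C^1$ action of $G$ on a manifold endowed with an invariant Borel probability measure.
\end{thmi}

The closest earlier positive result that we know of is due to Arnoux, Ornstein and Weiss \cite{AOW}. Using cutting and stacking, they represent every ergodic probability measure-preserving flow as a $C^\infty$ flow on an open surface, which is built from the flow. Theorem \ref{thmi: existence} goes beyond this in that it applies to all noncompact amenable Lie groups and to infinite measures, on a manifold prescribed in advance.

Let us describe the proof of Theorem \ref{thmi: existence}. We start from a free proper action on $M$, such as the translation action on $G\times\R^2$, and we obtain the desired action as a limit of conjugates of it, in the spirit of Anosov and Katok \cite{AK}. The successive actions are eventually constant on each compact set, so convergence requires no estimate; moving all modifications off to infinity is an idea familiar from complex analysis \cite{DE}. The difficulty is to cut and stack the towers of a higher-dimensional group action while leaving it untouched on a given compact set. We do this with one shear, in a well-chosen trivialization of the bundle $M\to M/G$. What the shear leaves behind is gathered in a single tower, with a huge shape and a tiny base, which gets stacked at the next step. For this to work, we need an exact cutting and stacking description of the abstract action which always has room for one more tower. We derive it in Section \ref{sec: castles} from the Connes-Feldman-Weiss theorem.

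Theorem \ref{thmi: poisson} rests on counting names, as in \cite{KT}. In the absence of compactness we can only count along the parts of orbits which stay in a large compact set. Nonamenability forces these parts to grow exponentially, and this is incompatible with the independence of the Poisson process.

Our construction applies to all free actions with null orbits whose cross section equivalence relation is hyperfinite, whether or not the Lie group is amenable (Remark \ref{rem: zimmer}). Homogeneous spaces provide other examples of smooth actions, which leads to the following question.

\begin{question}
Which measure-preserving actions of a given nonamenable Lie group have a smooth model?
\end{question}

\section{Preliminaries}

\subsection{Actions and transverse measures}\label{sec: transverse}

Let $G$ be a locally compact Polish group with a left Haar measure $m$. We define the modular function by $m(Ag)=\Delta(g)m(A)$. A measure-preserving action is a Borel action on a standard Borel space $X$ preserving a nonzero $\sigma$-finite measure $\lambda$. We write $\MAlg_f(X,\lambda)$ for the boolean ring of finite measure Borel sets modulo null sets. It is complete and separable for the metric $\lambda(E\bigtriangleup E')$. We will produce spatial isomorphisms through the following result (see also \cite[Sec.~2]{HLM}).

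\begin{thm}[Mackey {\cite[Thm.~2]{Ma}}]\label{thm: mackey}
Two measure-preserving $G$-actions on $(X,\lambda)$ and $(X',\lambda')$ are spatially isomorphic as soon as there is an equivariant measure-preserving isomorphism $\MAlg_f(X,\lambda)\to\MAlg_f(X',\lambda')$.
\end{thm}

Suppose that the action is free. A Borel set $B\subseteq X$ is \textbf{lacunary} if the map $(g,b)\mapsto gb$ is injective on $O\times B$ for some neighborhood $O$ of the identity $e$. In that case $B\cap Fx$ is finite for all $x\in X$ and all compact $F\subseteq G$. The pullback of $\lambda$ to $G\times B$ is $\sigma$-finite and left-invariant, so it has the form $m\otimes\nu$ for a unique $\sigma$-finite measure $\nu$ on $B$, the \textbf{transverse measure}. The map $(g,b)\mapsto gb$ is then measure-preserving on each Borel set where it is injective. The number $\nu(B')$ does not depend on the lacunary set $B\supseteq B'$ used to compute it, and
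\begin{equation}\label{eq: modular}
\nu(gB)=\Delta(g)\nu(B).
\end{equation}
Moreover $\nu(B)=0$ if and only if $\lambda(GB)=0$. In particular $\nu$ is atomless when the orbits are null.

\subsection{Volumes and balls}

By a \textbf{ball} in a $d$-manifold we mean a smoothly embedded closed $d$-ball. Isotopies are smooth, start at the identity and are supported in a compact set. The next two lemmas are standard.

\begin{lem}\label{lem: balls}
Let $U$ be a connected manifold of dimension at least $2$ with a finite volume $v$, let $(E_i)$ be a finite Borel partition of $U$ modulo null sets into sets of positive measure, and let $0<\delta<1$. There are disjoint balls $D_i\subseteq U$ with $v(D_i)=(1-\delta)v(E_i)$ and $v(D_i\setminus E_i)<\delta$.
\end{lem}
\begin{proof}
By regularity and Vitali's covering theorem, there is a finite family of disjoint small balls, each labelled by an index $i$, such that the union of those labelled $i$ has volume greater than $(1-\delta)v(E_i)$, of which less than $\delta/2$ lies outside $E_i$. The complement of finitely many disjoint balls is connected. We can thus merge the balls with the same label, two at a time, along thin tubes of total volume less than $\delta/2$. We finally shrink each resulting ball until it has the required volume.
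\end{proof}

\begin{lem}\label{lem: moser}
Let $W$ be a connected oriented manifold of dimension at least $2$ with a volume $v$, and let $D,D'\subseteq W$ be balls of equal volume. There is an isotopy $(\psi_t)$ of $W$ such that $\psi_1$ preserves $v$ and $\psi_1(D)=D'$.
\end{lem}
\begin{proof}
By the disc theorem there is an isotopy $(f_t)$ with $f_1(D)=D'$. View $v$ as a form, and write $f_1^*v-v=d\eta$ with $\eta$ compactly supported. Then $\int_{\partial D}\eta=v(D')-v(D)=0$. After subtracting the differential of a compactly supported form, we may assume that $\eta$ pulls back to zero on the sphere $\partial D$. Moser's vector field $Y_t$, defined by $\iota_{Y_t}(v+t\,d\eta)=-\eta$, is then tangent to $\partial D$. Its flow $(k_t)$ preserves $D$ and satisfies $k_1^*f_1^*v=v$ \cite{Mo}. Take $\psi_t=f_tk_t$.
\end{proof}

We will also use the theorem of Greene and Shiohama \cite{GrS} in the following form: for $n\geq2$, two volumes on $\R^n$ with the same total mass, finite or not, are carried to one another by a diffeomorphism.

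\section{Castles}\label{sec: castles}

In this section and the next, $G$ is a noncompact amenable Lie group, and we fix an essentially free measure-preserving action of $G$ on $(X,\lambda)$ with null orbits. Removing an invariant null set, we assume that the action is free.

\begin{defi}
A \textbf{castle} is a finite family $\Cas=(A_j,B_j)_j$ of \textbf{towers}, where each \textbf{shape} $A_j\subseteq G$ is nonempty, open and relatively compact, each \textbf{base} $B_j\subseteq X$ is lacunary with $0<\nu(B_j)<\infty$, and $(g,b)\mapsto gb$ is injective on $\bigsqcup_j\cl{A_j}\times B_j$. Its \textbf{support} is $\abs\Cas=\bigcup_jA_jB_j$.

Let $Q\subseteq G$ be a compact set containing $e$. A castle $\Cas'=(A'_k,B'_k)_k$ is a \textbf{$Q$-refinement} of $\Cas$ if there is a finite family of triples $(j(i),k(i),g_i)_{i\in I}$, with $g_i\in G$, such that:
\begin{itemize}
\item for each $j$, the sets $g_iB'_{k(i)}$ with $j(i)=j$ are disjoint subsets of $B_j$ which cover it up to a $\nu$-null set;
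\item $Q\,\cl{A_{j(i)}}\,g_i\subseteq A'_{k(i)}$ for all $i\in I$.
\end{itemize}
\end{defi}

We can \textbf{split} a tower by partitioning its base into finitely many Borel sets and dropping the null ones. We can \textbf{shift} a tower $(A,B)$ by replacing it with $(Ah,h\inv B)$. Applied to $\Cas'$, both operations preserve its support modulo null sets, and the fact that it is a $Q$-refinement of $\Cas$.

\begin{prop}\label{prop: castles}
There is a class of castles, which we call \textbf{admissible}, which contains the empty castle, is stable under splitting and shifting, and has the following two properties.
\begin{enumerate}[(a)]
\item\label{item: refine} Let $\Cas$ be admissible, $Q\ni e$ compact, $E\subseteq X$ of finite measure and $\varepsilon>0$. Then $\Cas$ has an admissible $Q$-refinement $\Cas'$ with $\lambda(E\setminus\abs{\Cas'})<\varepsilon$.
\item\label{item: room} Let $\Cas$ be admissible and let $A\subseteq G$ be nonempty, open and relatively compact. Then one can add to $\Cas$ a tower of shape $A$ so as to obtain an admissible castle.
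\end{enumerate}
\end{prop}

We first choose a cross section with only countably many relative positions. This is a case of the known fact that cocycles of hyperfinite relations can be pushed into dense subgroups (compare \cite{GS}), and we include the argument.

\begin{lem}\label{lem: section}
After removing an invariant null set, there are a lacunary set $Y$ meeting every orbit and a countable subgroup $\Gamma\leq G$ such that $Y\cap Gy\subseteq\Gamma y$ for all $y\in Y$. Moreover, the restriction to $Y$ of the orbit equivalence relation is an increasing union of Borel equivalence relations $R_n$ with finite classes.
\end{lem}
\begin{proof}
There is a lacunary set $Y_0$ meeting every orbit \cite{FHM,Ke}. Since $G$ is amenable, the restriction of the orbit equivalence relation to $(Y_0,\nu)$ is amenable, hence hyperfinite off a null set by the Connes-Feldman-Weiss theorem \cite{CFW}. We remove the saturation of this null set, and write the relation as an increasing union of finite Borel equivalence relations $R_n$, with $R_0$ the equality relation.

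Fix a Borel linear order on $Y_0$ and an enumerated countable dense subgroup $\Gamma\leq G$. Let $O$ be a neighborhood of $e$ such that $OO$ witnesses that $Y_0$ is lacunary. Fix a complete compatible metric on $G$ whose closed unit ball around $e$ lies in $O$. We construct Borel maps $b_n:Y_0\to G$, with $b_0=e$ and $b_{n+1}$ within $2^{-n-1}$ of $b_n$, such that the points $x_n(y)=b_n(y)y$ have the following property: if $yR_ny'$, then the element of $G$ taking $x_n(y)$ to $x_n(y')$ belongs to $\Gamma$, and it also takes $x_{n+1}(y)$ to $x_{n+1}(y')$.

Suppose that $b_n$ has been constructed. Consider an $R_n$-class with least element $y_1$, and let $y_2$ be the least element of the $R_{n+1}$-class containing it. For $y$ in this $R_n$-class, write $x_n(y)=\gamma_yx_n(y_1)$ with $\gamma_y\in\Gamma$. Put
\[
b_{n+1}(y)=\gamma_yh\gamma_y\inv b_n(y),\qquad\text{so that}\qquad x_{n+1}(y)=\gamma_yh\,x_n(y_1).
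\]
Here $h=e$ if $y_1=y_2$. Otherwise $h$ is the first element of the countable dense set $\{h: hx_n(y_1)\in\Gamma x_n(y_2)\}$ for which the finitely many $b_{n+1}(y)$ are within $2^{-n-1}$ of $b_n(y)$. This has the required properties.

The maps $b_n$ converge to a Borel map $b:Y_0\to O$. If $y'=gy$, the sequence $b_n(y')gb_n(y)\inv$ is eventually equal to a fixed element of $\Gamma$, which therefore takes $b(y)y$ to $b(y')y'$. Finally $(g,y)\mapsto gb(y)y$ is injective on $O\times Y_0$. So $Y=\{b(y)y:y\in Y_0\}$ is lacunary, and we transport the relations $R_n$ to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: castles}]
Let $Y$, $\Gamma$ and $(R_n)$ be as in Lemma \ref{lem: section}, and fix a Borel linear order on $Y$. Let $\nu_0$ be a probability measure on $Y$ equivalent to $\nu$, and let $(F_n)$ be an increasing sequence of nonempty relatively compact open sets covering $G$.

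\paragraph{Step 1. Thinning the cross section.}
After passing to a subsequence of $(R_n)$, we can find finite sets $\Gamma_n\subseteq\Gamma$ and Borel sets $E_n\subseteq Y$ of positive measure such that the set $Y_n$ of all $y\in Y$ satisfying
\begin{equation}\label{eq: good}
Y\cap\cl{F_n}\inv\cl{F_n}\,y\ \subseteq\ [y]_{R_n}\ \subseteq\ \Gamma_ny\qquad\text{and}\qquad y\notin F_nE_n
\end{equation}
has $\nu_0(Y_n)>1-2^{-n}$. Indeed, the two inclusions can be arranged one after the other, because the sets on their left-hand sides are finite. For the last condition, since $\nu$ is atomless there is a decreasing sequence of sets of positive measure with empty intersection. The finite set $Y\cap F_n\inv y$ eventually misses them, so we take for $E_n$ a late enough term.

Write $Y$ as an increasing union of sets $Y^{(n)}$ of finite $\nu$-measure, and put $Z_n=Y^{(n)}\cap\bigcap_{l\geq n}Y_l$. By the Borel-Cantelli lemma the sets $Z_n$ increase to a conull subset of $Y$. Hence the sets $F_nZ_n$ increase to a conull subset of $X$. We call a castle admissible if each of its bases is contained in some $hZ_n$, with $h\in G$ and $n\in\N$. This class is stable under splitting and shifting.

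\paragraph{Step 2. A sequence of castles.}
Fix $p\in\N$. Each class of the restriction of $R_p$ to $Z_p$ can be uniquely written as $Tb$, where $b$ is its least element and $T\subseteq\Gamma_p$. Let $B_T$ be the set of the points $b$ which occur with a given $T$. Then
\begin{equation}\label{eq: levels}
Z_p=\bigsqcup_{T\subseteq\Gamma_p}\ \bigsqcup_{\gamma\in T}\gamma B_T .
\end{equation}
By the first inclusion in \eqref{eq: good}, distinct classes $Tb$ give disjoint sets $\cl{F_p}Tb$. So the towers $(F_pT,B_T)$ with $\nu(B_T)>0$ form an admissible castle $\Cas_p$, whose support is $F_pZ_p$ modulo null sets.

\paragraph{Step 3. The two properties.}
Let $\Cas=(A_j,B_j)_j$ be admissible, with $B_j\subseteq h_jZ_n$ for all $j$.

For \eqref{item: refine}, take $p\geq n$ so large that $\lambda(E\setminus F_pZ_p)<\varepsilon$ and $Q\cl{A_j}h_j\subseteq F_p$ for all $j$. Split each base $B_T$ of $\Cas_p$ into pieces $B'$ such that every set $h_j\gamma B'$, for $\gamma\in T$, is contained in $B_j$ or disjoint from it. By \eqref{eq: levels}, those contained in $B_j$ partition it up to a null set. Since $Q\cl{A_j}h_j\gamma\subseteq F_pT$, we have obtained a $Q$-refinement.

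For \eqref{item: room}, take $l\geq n$ such that $F_l$ contains all the sets $(\cl{A_j}h_j)\inv\cl A$. As $Z_n$ is disjoint from $F_lE_l$, the set $\cl AE_l$ is disjoint from all the $\cl{A_j}B_j$. Now take $p$ such that $\cl A\subseteq F_p$ and $\nu(E_l\cap Z_p)>0$. By \eqref{eq: levels}, some set $B=E_l\cap\gamma B_T$ with $\gamma\in T$ has positive measure. Since $\cl A\gamma\subseteq F_pT$, the action map is injective on $\cl A\times B$. We can thus add the tower $(A,B)$ to $\Cas$.
\end{proof}

\section{Construction of smooth models}

\subsection{The manifold}

Fix $d\geq2$, and write the points of $\R^d$ as $z=(z',z_d)$. We define a smooth principal bundle $\pi:M\to S$, with $G$ acting on the left, and a smooth section $\sigma$ over a conull open set $S^\circ\subseteq S$.

If $G$ is connected, we let $S=S^\circ=\R^d$, $M=G\times\R^d$ and $\sigma(z)=(e,z)$. The reader may keep to this case at first.

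If $G$ is not connected, choose a representative of each connected component, and let $(h_l)_{l\geq1}$ list each representative infinitely often. For each $l$, remove from $\R^d$ the interiors of two disjoint round balls lying within distance $1$ of $(0,-4l)$, and identify their boundaries so as to attach an orientable handle. This gives an oriented manifold $S$ containing spheres $\Sigma_l$, and we view $S^\circ=S\setminus\bigcup_l\Sigma_l$ as a subset of $\R^d$. Let $M$ be the principal bundle over $S$ which has a section $\sigma$ over $S^\circ$, and which is glued along $\Sigma_l$ in such a way that the section $h_l\sigma$ near the first ball continues smoothly as $\sigma$ near the second one. The manifold $M$ is connected, because $S^\circ$ is connected and $(h_l)$ meets every component of $G$.

In both cases, a point of $M$ above $z\in S^\circ$ is of the form $a\sigma(z)$ for a unique $a\in G$, which we call its \textbf{height}. The heights of the points of a compact subset of $M$ form a relatively compact set.

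Let $v$ be a $G$-invariant volume on $M$, and let $s$ be a smooth section over an open set $W\subseteq S$. In the coordinates $(g,z)\mapsto gs(z)$ we have $v=m\otimes v_s$ for a volume $v_s$ on $W$. As in \eqref{eq: modular}, for every smooth $c:W\to G$ we have
\begin{equation}\label{eq: change section}
v_{cs}=(\Delta\circ c)\,v_s .
\end{equation}
We regard $v_\sigma$ as a measure on $S$, and we call $v$ \textbf{transversally finite} if $v_\sigma(S)<\infty$. Such volumes exist, by a partition of unity.

\begin{lem}\label{lem: adjust}
Let $v$ be transversally finite, let $O\subseteq S$ be nonempty and open, and let $a>0$. There is a transversally finite invariant volume $v'$ which agrees with $v$ outside $\pi\inv(O)$ and satisfies $v'_\sigma(O)=a$.
\end{lem}
\begin{proof}
Let $u\geq 0$ be a bounded smooth function on $S$ which is positive exactly on $O$. Take $v'=e^{t\,u\circ\pi}v$, with $t\in\R$ given by the intermediate value theorem.
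\end{proof}

\begin{defi}
A \textbf{tube} is a subset of $S^\circ$ of the form $\{z:\abs{z'-a}<b,\ z_d>c\}$ with $b,c>0$. A \textbf{comb} is a family $(U_j)_{0\leq j\leq J}$, where $U_1,\dots,U_J$ are tubes with disjoint closures and $U_0=S^\circ\setminus\bigcup_{j\geq1}\cl{U_j}$.
\end{defi}

The members of a comb are disjoint, open, connected and unbounded, and they cover $S$ up to a null set. They will serve as the bases of the towers of a castle. Their unboundedness is what allows us to reach them from infinity in the next lemma.

\begin{lem}\label{lem: corridors}
For every finite family $(g_i)_{i\in I}$ in $G$ there is a compact set $P\subseteq G$ containing $e$ with the following property. Let $(U_j)$ be a comb, let $K\subseteq S$ be compact, and let $D_i\subseteq U_{j(i)}$, for $i\in I$, be disjoint balls. Then there are a connected open set $W\subseteq S$, a smooth section $s$ over $W$, and disjoint open sets $W_i$ with $D_i\subseteq W_i\subseteq W\cap U_{j(i)}$, such that:
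\begin{enumerate}[(a)]
\item $W\cap K\subseteq\bigcup_iW_i$, and $s=g_i\inv\sigma$ on $W_i$;
\item $W$ contains a half-space $N=\{z_d>c\}$, with $c>0$, which is disjoint from $K$ and from the $W_i$, and on which $s=\sigma$;
\item $s(z)\in P\sigma(z)$ for all $z\in W\cap S^\circ$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h(i)$ be the chosen representative of the component of $g_i\inv$, or $h(i)=e$ if $G$ is connected. Fix a smooth path $c_i$ from $g_i\inv$ to $h(i)$, constant near its ends. Let $P$ be the union of $\{e\}$ and of the images of these paths.

Choose $r\in4\N+2$ so large that the region $\{\abs z<r\}$ contains $K$ and the balls $D_i$, and meets every tube of the comb. Each $U_j\cap\{\abs z<r\}$ is connected. Put $N=\{z_d>2r\}$. We draw disjoint smooth arcs $\gamma_i$ from $\partial D_i$ to $\partial N$, which meet the balls and $\cl N$ only at their ends. The arc $\gamma_i$ first runs inside $U_{j(i)}$ to the sphere $\{\abs z=r\}$, which it crosses once and transversally. If $G$ is connected, the arcs then slide disjointly around this sphere to its top and go up to $\partial N$. Otherwise we choose distinct indices $l(i)$ with $4l(i)>r$ and $h_{l(i)}=h(i)$. The arc $\gamma_i$ goes to the first ball of the handle $l(i)$, crosses $\Sigma_{l(i)}$, and goes from the second ball to $\partial N$, meeting no other $\Sigma_l$. The pieces which end on a ball can be drawn one after the other, even for $d=2$. Indeed each of them joins a ball which has not been used yet to another part of the boundary of the available region, and removing such an arc leaves this region connected.

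Let $T_i$ be thin disjoint connected neighborhoods of the sets $D_i\cup\gamma_i$. Put $W_i=T_i\cap\{\abs z<r\}$ and $W=N\cup\bigcup_iT_i$. We define $s$ along $T_i$ as follows. It equals $g_i\inv\sigma$ on $W_i$. On a short portion of $T_i$ just outside the sphere it follows $c_i\sigma$. It then equals $h(i)\sigma$, which is $\sigma$ if $G$ is connected, and which continues as $\sigma$ beyond $\Sigma_{l(i)}$ otherwise. We can therefore put $s=\sigma$ on $N$.
\end{proof}

\subsection{Cutting and stacking away from a compact set}

\begin{defi}
A \textbf{partial model} consists of a transversally finite invariant volume $v$ on $M$, an admissible castle $\Cas=(A_j,B_j)_{0\leq j\leq J}$, a comb $(U_j)_{0\leq j\leq J}$, and measure-preserving Borel bijections $\theta_j:(U_j,v_\sigma)\to(B_j,\nu)$. We associate to it the open set $\Omega=\bigcup_jA_j\sigma(U_j)$ and the measure-preserving bijection
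\[
\Phi:(\Omega,v)\to(\abs\Cas,\lambda),\qquad\Phi(a\sigma(z))=a\theta_j(z)\quad(a\in A_j,\ z\in U_j).
\]
A compact set $L\subseteq M$ \textbf{fits} in the partial model if, for each $j$, the points of $L$ above $U_j$ have their heights in $A_j$.
\end{defi}

Note that $\Phi(gx)=g\Phi(x)$ whenever $x$ and $gx$ belong to $\Omega$. If $L$ fits, then $\Phi$ is defined almost everywhere on $L$. The following proposition is the heart of the construction.

\begin{prop}\label{prop: step}
Consider a partial model and a compact set $L$ which fits in it. Let $C\subseteq M$ and $Q\subseteq G$ be compact with $e\in Q$, let $\mathcal E$ be a finite family of finite measure subsets of $X$, and let $\varepsilon>0$. Then there are a partial model, with volume $v'$ and map $\Phi'$, a compact set $L'$ which fits in it, and a diffeomorphism $H$ of $M$ such that:
\begin{enumerate}[(1)]
\item\label{item: equiv} $H(gx)=gH(x)$ whenever $x$ and $gx$ belong to $L$;
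\item\label{item: vol} $H$ maps $v_{\restriction L}$ to $v'_{\restriction H(L)}$;
\item\label{item: engulf} $QH(L)\cup H(C)\subseteq L'$;
\item\label{item: cover} $\lambda(E\setminus\Phi'(L'))<\varepsilon$ for all $E\in\mathcal E$;
\item\label{item: close} $v\bigl(L\cap\bigl(\Phi\inv(E)\bigtriangleup(\Phi'H)\inv(E)\bigr)\bigr)<\varepsilon$ for all $E\in\mathcal E$.
\end{enumerate}
\end{prop}

\begin{proof}
The order of the choices matters: the whole new castle is chosen before the parameter $\delta$ of Step 2.

\paragraph{Step 1. Choosing the new castle.}
By Proposition \ref{prop: castles}, the castle $\Cas$ has an admissible $Q$-refinement $(A'_k,B'_k)_{1\leq k\leq J'}$ whose support covers each $E\in\mathcal E$ up to measure less than $\varepsilon/2$. Let $(j(i),k(i),g_i)_{i\in I}$ be the associated triples.

A Borel subset of $A_j\times B_j$ can be approximated by finite unions of rectangles. After splitting the new towers, we may thus assume that for each $E\in\mathcal E$ there is a set
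\[
E^*=\bigcup_{i\in I}A^E_i\,g_iB'_{k(i)},\quad\text{with } A_i^E\subseteq A_{j(i)} \text{ Borel and }\lambda\bigl((E\cap\abs\Cas)\bigtriangleup E^*\bigr)<\varepsilon/4 .
\]
Since $G$ is not compact, after shifting we may also assume that the sets $\cl{A'_k}$ are disjoint.

The compact sets $\cl{A_{j(i)}}g_i$, for $i\in I$, are then pairwise disjoint. Indeed, suppose that $ag_i=a'g_{i'}$ with $a\in\cl{A_{j(i)}}$ and $a'\in\cl{A_{j(i')}}$. Then $k(i)=k(i')$. For $b\in B'_{k(i)}$ we have $a(g_ib)=a'(g_{i'}b)$, so $j(i)=j(i')$ and $g_ib=g_{i'}b$ because $\Cas$ is a castle. Hence $i=i'$.

Let $P$ be given by Lemma \ref{lem: corridors} for the family $(g_i)$. Let $F\subseteq G$ be a compact set containing the heights of all the points of some neighborhood of $C\cup L$. Choose a nonempty relatively compact open set
\[
A'_0\supseteq QFP\inv P .
\]
By Proposition \ref{prop: castles}\eqref{item: room}, there is $B'_0$ such that $\Cas'=(A'_k,B'_k)_{0\leq k\leq J'}$ is an admissible castle.

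\paragraph{Step 2. Cutting.}
Let $\delta>0$ be small, as specified in Steps 5 and 6. Applying Lemma \ref{lem: balls} in each $U_j$, we get disjoint balls $D_i\subseteq U_{j(i)}$ such that
\begin{equation}\label{eq: balls}
v_\sigma(D_i)=(1-\delta)\,\nu(g_iB'_{k(i)}),\qquad v_\sigma\bigl(D_i\setminus\theta_{j(i)}\inv(g_iB'_{k(i)})\bigr)<\delta .
\end{equation}
In particular $v_\sigma(S\setminus\bigcup_iD_i)=\delta\,v_\sigma(S)$. Let $W$, $s$, $W_i$ and $N$ be given by Lemma \ref{lem: corridors} for these balls and $K=\pi(L)$.

For $1\leq k\leq J'$, choose tubes $U'_k$ and $U''_k$ with $\cl{U'_k}\subseteq U''_k$, the closures of the $U''_k$ being disjoint and contained in $N$. The tubes $U'_k$ determine the new comb $(U'_k)_{0\leq k\leq J'}$. By Lemma \ref{lem: adjust} we can change $v$ above these tubes only, so that the resulting volume $v^1$ satisfies
\[
v^1_\sigma(U'_k)=\nu(B'_k)\qquad(1\leq k\leq J').
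\]
Nothing has changed above $\pi(L)$ or above the $W_i$. Choose balls $D'_k\subseteq U'_k$ with $v^1_\sigma(D'_k)=(1-\delta)\nu(B'_k)$. By \eqref{eq: modular}, \eqref{eq: change section} and \eqref{eq: balls},
\[
v^1_s(D_i)=\Delta(g_i)\inv v_\sigma(D_i)=(1-\delta)\,\nu(B'_{k(i)})=v^1_s(D'_{k(i)}).
\]

\paragraph{Step 3. Stacking.}
For each $i$, the open set $W\setminus\bigcup_{k\neq k(i)}\cl{U''_k}$ is connected, because these closed tubes lie in $N$ and do not disconnect it. Lemma \ref{lem: moser} gives an isotopy $(\psi^i_t)$ of this open set such that $\psi^i=\psi^i_1$ preserves $v^1_s$ and maps $D_i$ onto $D'_{k(i)}$. We extend it by the identity. Choose smooth functions $\chi_i:G\to[0,1]$ with disjoint compact supports, such that $\chi_i=1$ on $\cl{A_{j(i)}}g_i$. Define a diffeomorphism $H_1$ of $M$ by
\[
H_1\bigl(g\,s(z)\bigr)=g\,s\bigl(\psi^i_{\chi_i(g)}(z)\bigr)\qquad(z\in W,\ g\in\supp\chi_i),
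\]
and by $H_1=\id$ elsewhere.

Let $x\in L$ and $z=\pi(x)$. If $z\notin W$, then $H_1(x)=x$. Otherwise $z$ belongs to a unique $W_i$. Since $L$ fits, $x=a\sigma(z)=ag_is(z)$ with $a\in A_{j(i)}$, and so
\begin{equation}\label{eq: shear}
H_1\bigl(a\sigma(z)\bigr)=ag_i\,s(\psi^i(z)).
\end{equation}
The index $i$ depends only on $z$, so $H_1$ satisfies \eqref{item: equiv}. Since $\psi^i$ preserves $v^1_s$, we also see that $H_1$ maps $v_{\restriction L}$ to $v^1_{\restriction H_1(L)}$.

The sets $W_i$ and $\pi(L)$ miss $N$, and $\psi^i$ is the identity on $U''_k$ for $k\neq k(i)$. So by \eqref{eq: shear}, the points of $H_1(L)$ above $U''_k$ have their heights in the compact set
\[
\Lambda_k=\bigcup_{k(i)=k}\cl{A_{j(i)}}\,g_i,\qquad\text{and}\qquad \Lambda_k\subseteq Q\Lambda_k\subseteq A'_k .
\]

\paragraph{Step 4. Clearing the tubes.}
For $1\leq k\leq J'$, choose an isotopy $(\xi^k_t)$ supported in $U''_k$ such that $\xi_1^k(\pi(H_1(C)))$ is disjoint from $U'_k$. One can take the inverse of a compactly supported vertical flow which pushes $U'_k$ up beyond the compact set $\pi(H_1(C))$. Let $\chi'_k:G\to[0,1]$ be smooth, equal to $0$ on $\Lambda_k$ and to $1$ outside $A'_k$. Define a diffeomorphism $H_2$ of $M$ by
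\[
H_2\bigl(g\,\sigma(z)\bigr)=g\,\sigma\bigl(\xi^k_{\chi'_k(g)}(z)\bigr)\qquad(z\in U''_k,\ g\in G),
\]
and by $H_2=\id$ elsewhere. It fixes $H_1(L)$ pointwise. Put $H=H_2H_1$, so that $H=H_1$ on $L$ and \eqref{item: equiv} holds.

We claim that, for $0\leq k\leq J'$, the points of the compact set $L''=QH(L)\cup H(C)$ above $U'_k$ have their heights in $A'_k$. For $k\geq1$, this follows from $Q\Lambda_k\subseteq A'_k$ and from the choice of $\xi^k$. For $k=0$, observe that a point of $C\cup L$ above $W$ has the form $gs(z)$ with $g\in FP\inv$. This is clear above $S^\circ$, and follows by continuity elsewhere. The map $H_1$ does not change $g$, and $H_2$ does not change heights. So all the heights of points of $H(C\cup L)$ lie in $FP\inv P$, and the claim follows from the choice of $A'_0$.

\paragraph{Step 5. The leftover tower.}
Let $\kappa\geq1$ bound $\Delta$ and $\Delta\inv$ on $P$; it does not depend on $\delta$. Since $\psi^i(D_i)\subseteq U'_{k(i)}$, we have
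\[
U'_0\cap\pi(H(L))\subseteq\bigl(\pi(L)\setminus W\bigr)\cup\bigcup_{i}\psi^i(W_i\setminus D_i).
\]
On $W$, the volumes $v^1_s$ and $v^1_\sigma$ are within a factor $\kappa$ of each other. Therefore
\[
v^1_\sigma\bigl(U'_0\cap\pi(H(L))\bigr)\leq\kappa^2\,v_\sigma\Bigl(S\setminus\bigcup_iD_i\Bigr)=\kappa^2\delta\,v_\sigma(S).
\]
We require $\delta$ to be so small that this is less than $\nu(B'_0)$. By Lemma \ref{lem: adjust}, we can then change $v^1$ above the nonempty open set $U'_0\setminus\pi(H(L))$ only, so as to get a volume $v'$ with $v'_\sigma(U'_0)=\nu(B'_0)$. Property \eqref{item: vol} holds.

For every $k\geq0$, the spaces $(U'_k,v'_\sigma)$ and $(B'_k,\nu)$ are now standard, atomless and of the same finite mass. Any choice of measure-preserving Borel bijections $\theta'_k$ between them completes the new partial model. Let $L'$ be the union of $L''$ and of a compact subset of $\Omega'$ whose complement in $\Omega'$ has volume less than $\varepsilon/2$. Then $L'$ fits, and \eqref{item: engulf} and \eqref{item: cover} hold.

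\paragraph{Step 6. Comparing $\Phi$ and $\Phi'H$.}
Call $x=a\sigma(z)\in L$ good if, for some $i$, we have $z\in D_i$ and $\theta_{j(i)}(z)\in g_iB'_{k(i)}$. By \eqref{eq: balls}, the other points of $L$ form a set of volume at most $\delta\,(v_\sigma(S)+\abs I)\max_jm(A_j)$, and we require this to be less than $\varepsilon/2$. If $x$ is good, then by \eqref{eq: shear} the two points
\[
\Phi(x)=a\,\theta_{j(i)}(z)\qquad\text{and}\qquad\Phi'H(x)=ag_i\,\theta'_{k(i)}(\psi^i(z))
\]
both lie in $ag_iB'_{k(i)}\subseteq\abs\Cas$. So one of them belongs to $E^*$ if and only if the other does. Both $\Phi$ and $\Phi'H$ are measure-preserving injections on a conull subset of $L$. The volume in \eqref{item: close} is thus less than $\varepsilon/2+2\cdot\varepsilon/4$.
\end{proof}

\subsection{Passing to the limit}

We can now prove Theorem \ref{thmi: existence}.

\begin{thm}\label{thm: existence}
The action on $(X,\lambda)$ is spatially isomorphic to a free $C^\infty$ action $\beta$ on $M$, endowed with an invariant volume $w$. Moreover, there are actions $\beta_n$, smoothly conjugate to the principal action on $M$, and $\beta_n$-invariant volumes $w_n$, such that $\beta_n$ eventually equals $\beta$ on each compact subset of $G\times M$ and $w_n$ eventually equals $w$ on each compact subset of $M$.
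\end{thm}

\begin{proof}
Fix increasing sequences of compact sets $C_n\subseteq M$ and $Q_n\subseteq G$ whose interiors cover $M$ and $G$, with $e\in Q_0$. Let $(E_l)$ be dense in $\MAlg_f(X,\lambda)$. Let $(O_l)$ list the finite unions of members of a countable basis of relatively compact open subsets of $M$.

By Proposition \ref{prop: castles}\eqref{item: room} and Lemma \ref{lem: adjust}, there is a partial model with a single tower, and $L_0=\emptyset$ fits in it. We apply Proposition \ref{prop: step} repeatedly to get partial models with volumes $v_n$ and maps $\Phi_n$, compact sets $L_n$, and diffeomorphisms $H^{(n)}$ leading from stage $n$ to stage $n+1$. We pull everything back by $f_n=H^{(n-1)}\cdots H^{(0)}$, where $f_0=\id$:
\[
\beta_n(g)=f_n\inv gf_n,\qquad w_n=f_n^*v_n,\qquad M_n=f_n\inv(L_n),\qquad\Psi_n=(\Phi_nf_n)_{\restriction M_n}.
\]
At stage $n$ we use $C=f_n(C_n)$, $Q=Q_n$, $\varepsilon=2^{-n}$ and
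\[
\mathcal E=\{E_l:l\leq n\}\cup\{\Psi_n(O_l\cap M_n):l\leq n\}.
\]

\paragraph{Step 1. The limit action.}
By \eqref{item: engulf} we have $M_n\cup C_n\subseteq M_{n+1}$, and by \eqref{item: vol} we have $w_{n+1}=w_n$ on $M_n$. So there is a volume $w$ which equals $w_n$ on $M_n$ for every $n$. By \eqref{item: equiv}, if $x$ and $\beta_n(g)x$ both lie in $M_n$, then $\beta_p(g)x=\beta_n(g)x$ for all $p\geq n$. By \eqref{item: engulf} again, $\beta_{n+1}(Q_n)M_n\subseteq M_{n+1}$. Hence all the actions $\beta_p$ with $p>n$ agree on $Q_n\times M_n$. Their limit $\beta$ is a $C^\infty$ action of $G$ on the whole of $M$. It is free and it preserves $w$, since each $\beta_p$ is free and preserves $w_p$.

The maps $\Psi_n$ are measure-preserving injections, defined on conull subsets of $(M_n,w)$. For every $g\in G$ and every compact $C\subseteq M$, we have for $n$ large enough
\begin{equation}\label{eq: almost equivariant}
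\Psi_n(\beta(g)x)=g\Psi_n(x)\quad\text{for almost all }x\in C.
\end{equation}

\paragraph{Step 2. The isomorphism.}
Let $n>l$. By \eqref{item: cover}, the volume of $\Psi_n\inv(E_l)$ is greater than $\lambda(E_l)-2^{1-n}$. By \eqref{item: close}, all but $2^{-n}$ of this set is contained in $\Psi_{n+1}\inv(E_l)$, whose volume is at most $\lambda(E_l)$. These two sets are therefore at distance at most $2^{2-n}$. As the maps $\Psi_n\inv$ are $1$-Lipschitz on $\MAlg_f(X,\lambda)$, the limit
\[
\Theta(E)=\lim_n\Psi_n\inv(E)\in\MAlg_f(M,w)
\]
exists for all $E$. The map $\Theta$ preserves the boolean operations and the measure, and it is equivariant by \eqref{eq: almost equivariant}.

It remains to see that $\Theta$ is onto. Let $n\geq l$ be so large that $O_l\subseteq M_n$. Applying \eqref{item: close} to $\Psi_n(O_l)$, we get $\lambda(\Psi_{n+1}(O_l)\setminus\Psi_n(O_l))<2^{-n}$. These two sets have the same measure, so $\Psi_n(O_l)$ converges to some $E\in\MAlg_f(X,\lambda)$, and then $\Theta(E)=O_l$. The range of the isometry $\Theta$ is thus dense as well as closed. We conclude with Theorem \ref{thm: mackey}.
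\end{proof}

\begin{rem}\label{rem: zimmer}
The amenability of $G$ was only used in Lemma \ref{lem: section}. So Theorem \ref{thm: existence} holds for any noncompact Lie group, provided that the orbit equivalence relation of the action is hyperfinite on a lacunary set meeting almost every orbit.
\end{rem}

\begin{cor}\label{cor: euclid}
Let $k\geq1$ and $n\geq k+2$. Consider an essentially free measure-preserving $\R^k$-action on $(X,\lambda)$ with null orbits.
\begin{enumerate}[(1)]
\item If $\lambda$ is infinite, the action is spatially isomorphic to a $C^\infty$ action on $\R^n$ with Lebesgue measure.
\item If $\lambda(X)=1$, it is spatially isomorphic to a continuous action on the round $n$-sphere with its normalized volume, which is $C^\infty$ outside a single fixed point.
\end{enumerate}
\end{cor}
\begin{proof}
Take $d=n-k$, so that $M=\R^n$. By the Greene-Shiohama theorem, $w$ can be taken to be any volume of total mass $\lambda(X)$. In the second case we take the image of the round volume under stereographic projection, and extend the action to the one-point compactification.
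\end{proof}

\section{Flows and differential equations}

\subsection{Entire vector fields}\label{sec: entire}

Let $n\geq3$, let $\rho$ be as in Theorem \ref{thmi: flows}, and put $\omega=\rho\,dx_1\wedge\dots\wedge dx_n$. We write $\mathbb B_r$ for the open ball of radius $r$ around $0$ in $\R^n$. A real vector field is \textbf{entire} if it extends holomorphically to $\C^n$.

We say that a smooth vector field $V$ preserving $\omega$ is \textbf{rectifiable on compact sets} if for every compact $K\subseteq \R^n$ there are a vector field $V_K$, conjugate to $\partial/\partial x_1$ by a diffeomorphism of $\R^n$, and a $V_K$-invariant volume form $\omega_K$, such that $V_K=V$ and $\omega_K=\omega$ on $K$. This property is invariant under diffeomorphisms preserving $\omega$.

By Theorem \ref{thm: existence} and the Greene-Shiohama theorem, every flow as in Theorem \ref{thmi: flows} is spatially isomorphic to the flow on $(\R^n,\omega)$ of a complete vector field which is rectifiable on compact sets. So Theorem \ref{thmi: flows} follows from the next proposition.

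\begin{prop}
If $V$ is rectifiable on compact sets, there is a diffeomorphism $f$ of $\R^n$ preserving $\omega$ such that $f_*V$ is entire.
\end{prop}
\begin{proof}
We construct diffeomorphisms $f_p$ preserving $\omega$ and entire vector fields $Z_p$ preserving $\omega$ such that:
\begin{itemize}
\item $V_p=(f_p)_*V$ equals $Z_p$ on $\mathbb B_p$;
\item $\abs{Z_{p+1}-Z_p}<2^{-p}$ on the open ball of radius $p/4$ in $\C^n$;
\item $f_{p+1}-f_p$ and $f_{p+1}\inv-f_p\inv$ have $C^p$ norm less than $2^{-p}$ on $\mathbb B_p$.
\end{itemize}
Then $f=\lim f_p$ is a diffeomorphism preserving $\omega$, and $f_*V=\lim Z_p$ is entire. We start with $f_0=\id$ and $Z_0=0$. Suppose that $f_p$ and $Z_p$ are given, and fix $R\geq p+1$ such that $\mathbb B_R$ contains $f_p(\cl{\mathbb B_p})$.

\paragraph{Step 1. An entire approximation.}
The closed form $\iota_{V_p-Z_p}\omega$ vanishes on $\mathbb B_p$. The radial homotopy formula gives it a primitive $\eta$ which also vanishes on $\mathbb B_p$. Let $\tilde\eta$ be the product of $\eta$ with a compactly supported smooth function equal to $1$ on $\mathbb B_{R+5}$. Define, coefficient by coefficient,
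\[
\eta_t(z)=(t/\pi)^{n/2}\int_{\R^n}\tilde\eta(y)\exp\Bigl(-t\sum_k(z_k-y_k)^2\Bigr)dy\qquad(z\in\C^n).
\]
The forms $\eta_t$ are entire, and they tend to $\eta$ in $C^\infty$ on $\cl{\mathbb B_{R+4}}$ as $t\to\infty$. If $\abs z\leq p/3$ and $\abs y\geq p$, the real part of $\sum_k(z_k-y_k)^2$ is at least $p^2/3$. So for $p\geq1$, $\eta_t$ tends to $0$ uniformly on the complex ball of radius $p/3$.

Define $Z^t$ by $\iota_{Z^t}\omega=\iota_{Z_p}\omega+d\eta_t$. It preserves $\omega$, and it is entire because $1/\rho$ is. By Cauchy's estimates, $Z^t\to Z_p$ uniformly on the complex ball of radius $p/4$. On $\R^n$ we have $\iota_{Z^t}\omega=\iota_{V_p}\omega+d(\eta_t-\eta)$.

\paragraph{Step 2. Conjugating $V_p$ to $Z^t$ on $\mathbb B_R$.}
Let $V_K$ and $\omega_K$ be associated with $V_p$ and $K=\cl{\mathbb B_{R+4}}$. Let $\chi$ be a smooth function supported in $\mathbb B_{R+4}$ and equal to $1$ on $\mathbb B_{R+3}$. Define $Y^t$ by
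\[
\iota_{Y^t}\omega_K=\iota_{V_K}\omega_K+d\bigl(\chi\cdot(\eta_t-\eta)\bigr).
\]
This vector field preserves $\omega_K$, equals $Z^t$ on $\mathbb B_{R+3}$ and $V_K$ outside $K$, and tends to $V_K$ in $C^\infty$.

Use for a moment global coordinates $(x_1,x')$ in which $V_K=\partial/\partial x_1$, and choose $T$ with $K\subseteq\{x_1>-T\}$. Let $k_t(x_1,x')$ be the image of $(-T,x')$ under the flow of $Y^t$ at time $x_1+T$. For large $t$ the first component of $Y^t$ is at least $1/2$, so $k_t$ is a diffeomorphism carrying $V_K$ to $Y^t$. It is the identity on $\{x_1\leq-T\}$. The $V_K$-invariant forms $k_t^*\omega_K$ and $\omega_K$ agree on this half-space, hence everywhere. Finally $k_t\to\id$ in $C^\infty$ on compact sets.

Back in the original coordinates, for large $t$ the restriction of $k_t$ to $\mathbb B_{R+2}$ preserves $\omega$ and carries $V_p$ to $Z^t$. Cutting off $k_t-\id$, we get a diffeomorphism $h_t$ supported in $\mathbb B_{R+2}$ which equals $k_t$ near $\cl{\mathbb B_{R+1}}$. The form $h_t^*\omega-\omega$ has integral zero and has compact support in the connected shell $\mathbb B_{R+2}\setminus\cl{\mathbb B_{R+1}}$. By Moser's theorem \cite{Mo}, we can correct $h_t$ inside this shell so that it preserves $\omega$.

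For large $t$ we have $h_t(\mathbb B_{R+1})\supseteq\mathbb B_R$, so $(h_t)_*V_p=Z^t$ on $\mathbb B_R$. Both $h_t$ and $h_t\inv$ tend to the identity in $C^\infty$ on $\cl{\mathbb B_R}$. We can thus take $f_{p+1}=h_tf_p$ and $Z_{p+1}=Z^t$ with $t$ large enough.
\end{proof}

\subsection{The hypotheses are needed}\label{sec: sharp}

By the Poincar\'e-Bendixson theory, a recurrent point of a smooth flow on $\R^2$ is periodic or fixed. So by Poincar\'e recurrence, no free probability measure-preserving flow has a smooth model on $\R^2$ or on $\R$. An orbit of positive measure cannot occur in a smooth model of dimension at least $2$. As for freeness, we have the following.

\begin{prop}
Let $\tau$ be the natural probability measure on the middle-thirds Cantor subset of $[1,2]$. The flow $t\cdot(r,\theta)=(r,\theta+t/r)$ on $([1,2]\times\R/\Z,\tau\otimes d\theta)$ has no smooth model.
\end{prop}
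\begin{proof}
In a smooth model with generator $V$ and flow $(\varphi_t)$, almost every point $x$ would have a least period $r(x)$, and the law of $r$ would be $\tau$. Near a pair $(x_0,r(x_0))$, in a chart, the equation $\langle\varphi_t(x)-x,V(x_0)\rangle=0$ defines $t$ as a smooth function of $x$. By Lindel\"of's lemma, the graph of $r$ is covered by the graphs of countably many $C^\infty$ functions on open sets. Each of these sends the volume on its regular points to an absolutely continuous measure, and its critical values form a set of Hausdorff dimension zero \cite{Sa}. But $\tau$ is singular and vanishes on the sets of dimension zero, a contradiction.
\end{proof}

\section{Poisson actions of nonamenable groups admit no smooth model}\label{sec: nonamenable}

Let $\mathcal M(G)$ be the Polish space of locally finite integer-valued measures on $G$, with the vague topology. The group $G$ acts continuously on it by left translation, and preserves the law $\PP_t$ of the Poisson point process of intensity $t\,m$. A \textbf{factor map} is an equivariant measure-preserving Borel map defined on an invariant conull Borel set. Here is Theorem \ref{thmi: poisson}.

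\begin{thm}\label{thm: poisson}
Let $G$ be a nonamenable Lie group. There is $t_0$ such that the following holds for all $t\geq t_0$. If $G$ has a $C^1$ action on a manifold $M$ preserving a Borel probability measure $\mu$, then there is no factor map $(M,\mu)\to(\mathcal M(G),\PP_t)$.
\end{thm}

\begin{proof}
We estimate in two ways the size of the parts of orbits which stay in a large compact set.

\paragraph{Step 1. Discretizing the group.}
By Kesten's criterion \cite[Sec.~G.4]{BHV}, some symmetric probability measure $p$ on $G$ acts with norm $r<1$ in the left regular representation on $\LL^2(G,m)$. After truncating and renormalizing $p$, we may assume that its support $Q$ is compact.

Let $O$ be a compact symmetric neighborhood of $e$. Let $\mathcal N\subseteq G$ be a maximal set containing $e$ such that the sets $h\inv O$, for $h\in\mathcal N$, are disjoint. Then $G=O^2\mathcal N$. Put $Q'=O^2QO^2$, and join distinct $h,h'\in\mathcal N$ by an edge when $h'\in Q'h$. In that case $h'^{-1}O\subseteq h\inv Q'O$, so the degrees of this graph are at most $D=m(Q'O)/m(O)$. Walking around spanning trees, we see that there are at most $D^{2k}$ connected sets of $k$ vertices containing $e$.

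If $g\in O^2h$, then $gh\inv O\subseteq O^3$. Testing the convolution power $p^{*n}$ against the indicator functions of $h\inv O$ and $O^3$, we get
\begin{equation}\label{eq: kesten}
p^{*n}(O^2h)\leq c\,r^n\quad\text{for all }h\in G,\qquad\text{where }c=\sqrt{m(O^3)/m(O)} .
\end{equation}

Fix a nonzero continuous function $\phi\geq0$ supported in $O$, and put $\ell(\xi)=\int\phi\,d\xi$ for $\xi\in\mathcal M(G)$. The function $\ell$ is continuous, and $\ell(h\xi)$ only depends on the restriction of $\xi$ to $h\inv O$. So the random variables $\ell(h\xi)$, for $h\in\mathcal N$, are independent and identically distributed. By the central limit theorem, there is $t_0$ such that for $t\geq t_0$,
\begin{equation}\label{eq: anticoncentration}
\PP_t(\abs{\ell-a}\leq1)\leq\frac1{2D^2}\quad\text{for all }a\in\R .
\end{equation}

Let $t\geq t_0$, and suppose that $f:(M,\mu)\to(\mathcal M(G),\PP_t)$ is a factor map. Choose $\varepsilon>0$ with $1-2\varepsilon>r$. By Lusin's theorem, $f$ is continuous on a compact subset $K$ of its domain with $\mu(K)>1-\varepsilon$. Put $K_1=O^2K$. The function $u=\ell\circ f$ is continuous on $K_1$, because $(g,x)\mapsto u(gx)=\ell(gf(x))$ is continuous on the compact space $O^2\times K$, of which $K_1$ is a quotient.

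For $x\in M$, let $T_n(x)$ be the set of the endpoints of the paths $e=h_0,h_1,\dots,h_k$ in $\mathcal N$ such that $k\leq n$ and $h_ix\in K_1$ for all $i$. This set is empty if $x\notin K_1$. Otherwise it is connected and contains $e$.

\paragraph{Step 2. The sets $T_n$ grow exponentially.}
Let $g_n=s_n\cdots s_1$, where the $s_i$ are independent with law $p$, and let $x$ be independent of them with law $\mu$. Let $\mathcal P$ be the operator on $\LL^2(M,\mu)$ which multiplies by $\mathbf 1_K$, averages over $p$, and multiplies by $\mathbf 1_K$ again. It is self-adjoint, and $\langle\mathcal P1,1\rangle\geq1-2\varepsilon$. The probability that $x,g_1x,\dots,g_nx$ all lie in $K$ is $\langle\mathcal P^n1,1\rangle$. For even $n$, this is at least $(1-2\varepsilon)^n$ by the spectral theorem and Jensen's inequality.

On this event, choose $h_i\in\mathcal N$ with $g_i\in O^2h_i$ and $h_0=e$. Then $h_ix\in K_1$ and $h_{i+1}\in Q'h_i$, so $g_n\in O^2T_n(x)$. By \eqref{eq: kesten} we obtain, for even $n$,
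\begin{equation}\label{eq: exponential}
(1-2\varepsilon)^n\leq c\,r^n\int_M\abs{T_n(x)}\,d\mu(x).
\end{equation}

\paragraph{Step 3. The sets $T_n$ grow at most linearly.}
Embed $M$ as a closed submanifold of a Euclidean space. Choose $0<\eta<1$ such that $\abs{u(x)-u(y)}\leq1$ whenever $x,y\in K_1$ and $\abs{x-y}\leq2\eta$. Let $K_2$ be the compact set of the points of $M$ at distance at most $1$ from $K_1$. Since the action is $C^1$, the elements of $Q'$ have a common Lipschitz constant $b\geq1$ on $K_2$. For $n\geq1$, partition $K_1$ into at most $2^{c'n}$ Borel cells of diameter at most $\eta b^{-n}$, where $c'$ does not depend on $n$.

Fix a cell and a point $x_0$ in it. Let $x$ be in the same cell, and let $h_0,\dots,h_k$ be a path as in the definition of $T_n(x)$. By induction on $i$ we have $\abs{h_ix-h_ix_0}\leq\eta b^{i-n}$, and in particular $h_ix_0\in K_2$. So whenever $h\in T_n(x)$, the point $hx\in K_1$ is within $\eta$ of $hx_0$. By the choice of $\eta$, there are numbers $a_h$, depending only on $h$ and on the cell, such that
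\[
\abs{\ell(hf(x))-a_h}\leq1\quad\text{for all $x$ in the cell and all }h\in T_n(x).
\]
If $\abs{T_n(x)}\geq k$, these inequalities hold on some connected set of $k$ vertices containing $e$. Summing over the cells and over these sets, and using independence and \eqref{eq: anticoncentration}, we get
\[
\mu(\{x:\abs{T_n(x)}\geq k\})\leq2^{c'n}D^{2k}(2D^2)^{-k}=2^{c'n-k}.
\]
Hence $\int_M\abs{T_n}\,d\mu\leq c'n+2$. This contradicts \eqref{eq: exponential} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi: chara}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm: existence}. For (2)$\Rightarrow$(3), note that a free orbit of positive finite measure would give $G$ a finite Haar measure.

Assume (3). The group $G$ has an essentially free probability measure-preserving action $\alpha$ \cite[Prop.~1.2]{AEG}, and a smooth model of $\alpha$ is faithful. A locally compact group acting continuously and faithfully by diffeomorphisms on a connected manifold is a Lie group, and continuous actions of Lie groups by diffeomorphisms are smooth \cite[Ch.~V]{MZ}. So $G$ is a Lie group. For every $t$, the product of $\alpha$ with $(\mathcal M(G),\PP_t)$ is essentially free, so it has a smooth model, which factors onto $(\mathcal M(G),\PP_t)$. By Theorem \ref{thm: poisson}, $G$ is amenable.
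\end{proof}

\end{document}
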